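\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\fix}{fix}

\title{Enumeration of sets of equiangular lines with an arbitrary common angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equiangular lines, Asymptotic enumeration, Lifts of graphs}
\subjclass[2020]{05C50, 05C30}

\begin{document}

\begin{abstract}
Yoshino enumerated the sets of $n$ equiangular lines with common angle $\arccos(1/3)$. For $n\geq 29$ there are $\lfloor n/2\rfloor+1$ of them.
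We determine the growth of the corresponding number $s_\alpha(n)$ for every common angle $\arccos(\alpha)$.
With $\lambda=(1-\alpha)/(2\alpha)$, the growth is polynomial for $\lambda<2$, intermediate for $2\leq\lambda\leq\sqrt{2+\sqrt5}$, and exponential for $\sqrt{2+\sqrt5}<\lambda\leq 3/\sqrt2$.
For larger $\lambda$ we have $s_\alpha(n)=n^{(\beta+o(1))n}$, where $\beta>0$ is given by a variational formula and equals $\lambda^2/8-1/2-O(\lambda^{-2})$.
For $1/\alpha=9,13,17,\ldots$ we find $\log s_\alpha(n)$ explicitly up to $O(n/\log n)$.
For odd $1/\alpha$ we also count asymptotically the sets whose span has dimension less than $n$.
\end{abstract}

\maketitle

\section{Introduction}
Lines through the origin of a Euclidean space are called \emph{equiangular} when all pairs of them meet at one angle.
Most work on a fixed angle $\arccos(\alpha)$, where $0<\alpha<1$, concerns the largest number $N_\alpha(d)$ of such lines in dimension $d$.
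In 1973, Lemmens and Seidel~\cite{LS} found $N_{1/3}(d)$.
In 1989, Neumaier~\cite{Neu} showed that all large sets with $\alpha=1/5$ come from graphs with largest eigenvalue at most $2$, and found $N_{1/5}(d)$ for large $d$.
In 2021, following~\cite{BDKS,JP}, Jiang et al.~\cite{JTYZZ} obtained $\lim_{d\to\infty}N_\alpha(d)/d$ for every $\alpha$.

Our subject is the number of sets of equiangular lines.
Two sets are identified if an isometry between their spans carries one to the other.
Let $s_\alpha(n)$ count the sets of $n$ lines with common angle $\arccos(\alpha)$, let $\omega_\alpha(n,d)$ count those whose span has dimension at most $d$, and put $t_\alpha(n):=\omega_\alpha(n,n-1)$.
In 2018, Sz\"oll\H{o}si and \"Osterg\aa rd~\cite{SO} computed $s_{1/3}(n)$ and $t_{1/3}(n)$ for $n\leq13$.
Yoshino~\cite{Yos} used root lattices to find both numbers for all $n$. In particular,
\[
s_{1/3}(n)=t_{1/3}(n)+2=\lfloor n/2\rfloor+1\qquad(n\geq29).
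\]
In 2026, Gossett, Jiang, Teets and Wellner~\cite{GJTW} classified the sets with $\alpha=1/(1+2\sqrt2)$ by computer.

We extend the enumeration, in asymptotic form, to all angles. Throughout,
\[
\lambda:=\frac{1-\alpha}{2\alpha}\qquad\text{and}\qquad\lambda^*:=\sqrt{2+\sqrt5}.
\]
The first main result, Theorem~\ref{thm:first}, is summarized in Table~\ref{table}.
\begin{table}[hbtp]
\centering
\caption{The growth of $s_\alpha(n)$ as $n\to\infty$}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
range of $\lambda$ & growth & examples of $1/\alpha$\\ \hline\hline
$0<\lambda<2$ & $s_\alpha(n)$ is eventually a quasi-polynomial & $3$, $1+2\sqrt2$\\ \hline
$2\leq\lambda<\lambda^*$ & $\log s_\alpha(n)\sim\pi\sqrt{2c(\lambda)n/3}$ & $5$\\ \hline
$\lambda=\lambda^*$ & $\log s_\alpha(n)\sim\frac{2\pi}{3}15^{-1/4}n^{3/4}$ & $1+2\lambda^*$\\ \hline
$\lambda^*<\lambda\leq3/\sqrt2$ & $\log s_\alpha(n)\sim h(\lambda)\,n$ & $1+3\sqrt2$\\ \hline
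$\lambda>3/\sqrt2$ & $\log s_\alpha(n)\sim\beta(\lambda)\,n\log n$ & $6,7,8,9,\ldots$\\ \hline
\end{tabular}
\end{table}
Here $c(\lambda)$ is an explicit integer, $h(\lambda)>0$ is the exponential growth rate of the number of graphs with largest eigenvalue at most $\lambda$, and $\beta(\lambda)>0$ is given in Definition~\ref{dfn:seed}.
The first row, which contains both angles enumerated before, is essentially known (cf.~\cite{JP,GJTW}), and the case $\alpha=1/5$ can also be deduced from~\cite{Neu}.
Most of the work goes into the last row.

The second main result, Theorem~\ref{thm:second}, gives the next term of $\log s_\alpha(n)$ when $\lambda^2/4$ is an integer greater than $1$.
The third main result, Theorem~\ref{thm:third}, treats $t_\alpha(n)$ and $\omega_\alpha(n,d)$ for odd $1/\alpha$.
Together with Lemma~\ref{lem:values}, they yield the following.
\begin{corollary}
We have $\log s_{1/5}(n)\sim\log t_{1/5}(n)\sim\pi\sqrt{8n/3}$.
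For every odd $q\geq7$, we have $\log s_{1/q}(n)\sim\log t_{1/q}(n)\sim\beta_q\,n\log n$, where
\[
\frac{(q-5)(q+3)}{32}-\frac{48}{(q-1)^2+48}<\beta_q\leq\frac{(q-5)(q+3)}{32}.
\]
Equality holds exactly when $q\equiv1\pmod4$, and in that case, with $d=1+(q-1)^2/16$,
\[
\log s_{1/q}(n)=\Bigl(\frac d2-1\Bigr)n\log n+\Bigl(\frac d2\log d-\frac d2+1-\log d!\Bigr)n+O\Bigl(\frac n{\log n}\Bigr).
\]
Also, $0.6\leq\beta_7<0.609$.
\end{corollary}
We do not obtain a closed form for $h(\lambda)$, and we obtain one for $\beta(\lambda)$ only at $\lambda=2\sqrt{d-1}$ and $\lambda=\sqrt{d-1}+\sqrt d$ with $d$ an integer. In particular, the exact value of $\beta_7$ remains open.

Regular graphs with small second eigenvalue are known to give equiangular lines; see Balla~\cite{Bal}.
Gupta~\cite{Gup} deduced from a theorem of Jiang~\cite{Jia} that the bounded-degree graphs representing large sets of equiangular lines have average degree at most $1+\lambda^2/4+o(1)$.
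Our upper bounds refine this estimate and turn it into a count. The matching lower bounds come from lifts of graphs.

Section~\ref{sec:notations} translates the problem into graphs, and Section~\ref{sec:small} deals with $\lambda\leq3/\sqrt2$.
Section~\ref{sec:covers} collects facts on universal covers, which Section~\ref{sec:seeds} applies to the function $\beta$.
Section~\ref{sec:count} bounds the number of graphs with given degrees.
The main results are proved in Sections~\ref{sec:m1}, \ref{sec:m2} and~\ref{sec:m3}.

\section{Notations}\label{sec:notations}
Graphs are simple, and they are finite except for universal covers. Unless called labelled, they are counted up to isomorphism.
A graph $G$ has $|G|$ vertices, $e(G)$ edges, adjacency matrix $A(G)$ and eigenvalues $\lambda_1(G)\geq\lambda_2(G)\geq\cdots$.
A \emph{Perron vector} is a non-negative unit eigenvector for $\lambda_1(G)$.
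Recall that $\lambda_1(G)\leq\mu$ if $A(G)f\leq\mu f$ for a positive vector $f$.
The \emph{core} of $G$ is the possibly empty graph left after repeatedly deleting vertices of degree at most $1$.
We write $\bj$ for the all-one vector, $J:=\bj\bj^\top$, and $M\succeq0$ if $M$ is positive semidefinite.
Logarithms are natural, and implied constants may depend on $\alpha$.

Given a set of equiangular lines, choose a unit vector on each line, and join two vectors if their inner product is $-\alpha$.
If $G$ is the resulting graph, then the Gram matrix is $2\alpha(\lambda I-A(G)+J/2)$.
Negating the vectors in a subset $U$ \emph{switches} $G$, that is, exchanges edges and non-edges between $U$ and its complement.
\begin{definition}
A graph $G$ is \emph{admissible} if $\lambda I-A(G)+J/2\succeq0$.
\end{definition}
Thus $s_\alpha(n)$ counts the admissible graphs of order $n$ up to switching~\cite{vLS}, and the rank of $\lambda I-A(G)+J/2$ is the dimension spanned by the lines.
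A graph with $\lambda_1\leq\lambda$ is admissible, an admissible graph has $\lambda_2\leq\lambda$, and admissibility passes to induced subgraphs.

\begin{theorem}[{\cite[Theorems~2.1 and~2.2]{JTYZZ}}]\label{thm:JTYZZ}
The following hold.
\begin{enumerate}
\item There is $\Delta=\Delta(\alpha)$ such that each admissible graph can be switched to a graph of maximum degree at most $\Delta$.
\item In a connected graph of order $n$ and bounded maximum degree, $\lambda_2$ has multiplicity $O(n/\log\log n)$.
\end{enumerate}
\end{theorem}
Fix such an integer $\Delta\geq\lambda^2+3$, and let $\cA_n$ be the set of admissible graphs of order $n$ and maximum degree at most $\Delta$.
Deleting a vertex shows that
\begin{equation}\label{eq:step}
|\cA_{n+1}|\leq(n+1)^\Delta|\cA_n|.
\end{equation}

\begin{lemma}\label{lem:reduce}
For $n>4\Delta$, the sets of $n$ lines with common angle $\arccos(\alpha)$ correspond bijectively to the members of $\cA_n$.
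\end{lemma}
\begin{proof}
If $G\in\cA_n$ is switched at $U$ with $0<|U|\leq n/2$, then the vertices of $U$ get degree at least $n/2-\Delta>\Delta$. Hence the graph in Theorem~\ref{thm:JTYZZ}~(i) is unique.
\end{proof}

Two vertex sets \emph{touch} if they intersect or an edge joins them. The next lemma is standard; see, for instance,~\cite{CKLY}.
\begin{lemma}\label{lem:touch}
Let $X$ and $Y$ be non-empty vertex sets of an admissible graph $G$ which do not touch. If $\lambda_1(G[X])>\lambda$, then $\lambda_1(G[Y])<\lambda$.
\end{lemma}
\begin{proof}
Take Perron vectors $\bx$ of $G[X]$ and $\by$ of $G[Y]$, and choose $t$ with $\bx-t\by\perp\bj$. If $\lambda_1(G[Y])\geq\lambda$, then the form $\lambda I-A(G)+J/2$ is negative at $\bx-t\by$.
\end{proof}

\section{Graphs with largest eigenvalue at most $3/\sqrt2$}\label{sec:small}
Let $g(n)$ be the number of graphs of order $n$ with $\lambda_1\leq\lambda$, and $c_n$ the number of connected ones.
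These graphs have maximum degree at most $\lambda^2$, so $g(n)\leq|\cA_n|$. Moreover $g$ is non-decreasing, and
\begin{equation}\label{eq:Euler}
\sum_{n\geq0}g(n)z^n=\prod_{k\geq1}(1-z^k)^{-c_k}.
\end{equation}

\subsection{Comparison of $|\cA_n|$ with $g(n)$}
The role of $3/\sqrt2$ comes from the following known fact (cf.~\cite{WN}).
\begin{lemma}\label{lem:bicyclic}
Every connected graph $H$ with $e(H)>|H|$ has $\lambda_1(H)>3/\sqrt2$, and $3/\sqrt2$ is the infimum of $\lambda_1(H)$ over such graphs.
\end{lemma}
\begin{proof}
We may replace $H$ by its core, in which the set $B$ of vertices of degree at least $3$ is non-empty.
The vector $f(v)=2^{-\operatorname{dist}(v,B)/2}$ satisfies $A(H)f\geq(3/\sqrt2)f$, strictly at a vertex farthest from $B$. This gives the inequality.
Next, replace each edge of $K_4$ by a path $v_0\cdots v_L$, and set $f(v_i)=2^{-i/2}+2^{-(L-i)/2}$.
Then $(Af)(v)/f(v)$ equals $3/\sqrt2$ at the vertices of degree $2$, and tends to $3/\sqrt2$ at the others as $L\to\infty$.
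\end{proof}

\begin{theorem}\label{thm:tw}
The following hold.
\begin{enumerate}
\item \textup{(\cite{Kor})} For all $k$ and $\Delta$ there is $w$ such that the $k\times k$ grid can be obtained, by deleting vertices and contracting edges, from every graph of maximum degree at most $\Delta$ and treewidth greater than $w$.
\item \textup{(\cite{ST})} In a graph of treewidth at most $w$, for every family of pairwise touching connected vertex sets, some set of at most $w+1$ vertices meets all its members.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:compare}
If $\lambda\leq3/\sqrt2$, then $|\cA_n|\leq n^{O(1)}g(n)$.
If $\lambda<2$, then $c_n=0$ and $|\cA_n|=g(n)$ for all large $n$.
\end{lemma}
\begin{proof}
Let $G\in\cA_n$. Suppose that the $5\times5$ grid arises from $G$ as in Theorem~\ref{thm:tw}~(i).
Its first two rows and its last two rows come from two connected induced subgraphs of $G$ which do not touch, and each has more edges than vertices.
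This contradicts Lemmas~\ref{lem:touch} and~\ref{lem:bicyclic}. So the treewidth of $G$ is at most a constant $w$.
The connected sets $X$ with $\lambda_1(G[X])>\lambda$ touch pairwise, so some set of at most $w+1$ vertices meets all of them.
Removing the at most $(w+1)\Delta$ edges at these vertices leaves a graph with $\lambda_1\leq\lambda$. The first assertion follows.

Let $\lambda<2$. A graph with $\lambda_1\leq\lambda$ has bounded degree and no long path, so there is $b$ with $c_k=0$ for all $k\geq b$.
If $G\in\cA_n$ has $\lambda_1(G)>\lambda$, then it has a connected induced subgraph $F$ with $|F|\leq b$ and $\lambda_1(F)>\lambda$.
It also has an independent set $Y$ of size at least $n/(\Delta+1)-b$ which does not touch $F$.
Extend the Perron vector of $F$ by a constant on $Y$, and by zero elsewhere, to a vector orthogonal to $\bj$.
Admissibility gives $\lambda-\lambda_1(F)+\lambda b/|Y|\geq0$. As there are only finitely many $F$, this bounds $n$.
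\end{proof}

\subsection{The numbers $g(n)$ for $2\leq\lambda\leq\lambda^*$}
For positive integers $a,b,c$, let $T(a,b,c)$ consist of three paths with $a$, $b$ and $c$ edges issuing from one vertex.
Let $Q(a,b,c)$ be the path $v_0\cdots v_{a+b+c}$ with a pendant vertex attached to each of $v_a$ and $v_{a+b}$.
\begin{theorem}\label{thm:class}
The following hold.
\begin{enumerate}
\item \textup{(\cite{Smi,CDG,BN})} With finitely many exceptions, a connected graph with $\lambda_1\leq\lambda^*$ is a path, a cycle, $T(1,a,b)$, $T(2,2,b)$ or $Q(a,b,c)$. For $a,c\geq4$, we have $\lambda_1(Q(a,b,c))\leq\lambda^*$ if and only if $b\geq a+c+2$.
\item \textup{(\cite{Hof}, \cite[Section~2]{JP})} There are numbers $2=\theta_1<\theta_2<\cdots$ tending to $\lambda^*$ with the following properties. As $b\to\infty$, $\lambda_1(T(1,a,b))$ increases to $\theta_a$, $\lambda_1(T(2,2,b))$ increases to $\lambda^*$, and $\lambda_1(Q(a,b,c))$ strictly decreases to $\theta_{\max\{a,c\}}$ if $(a,c)\neq(1,1)$. Also, $\lambda_1(Q(1,b,1))=2$.
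\end{enumerate}
\end{theorem}

\begin{definition}
For $2\leq\lambda<\lambda^*$, put $m:=|\{i:\theta_i\leq\lambda\}|$, $m':=\max\{1,|\{i:\theta_i<\lambda\}|\}$ and $c(\lambda):=2+m+m'(m'+1)/2$. For example, $c(2)=4$.
\end{definition}

\begin{lemma}\label{lem:inter}
If $2\leq\lambda<\lambda^*$, then $\log g(n)\sim\pi\sqrt{2c(\lambda)n/3}$. If $\lambda=\lambda^*$, then $\log g(n)\sim\frac{2\pi}{3}15^{-1/4}n^{3/4}$.
\end{lemma}
\begin{proof}
We read off $c_k$ for large $k$ from Theorem~\ref{thm:class}.
If $\lambda<\lambda^*$, the graphs counted are the path, the cycle, one $T(1,a,b)$ for each $a\leq m$, and one $Q(a,b,c)$ for each pair $a\leq c\leq m'$. So $c_k=c(\lambda)$.
If $\lambda=\lambda^*$, all but $O(k)$ of them are the $Q(a,k-3-a-c,c)$ with $4\leq a\leq c$ and $2(a+c)\leq k-5$. So $c_k\sim k^2/16$.

Thus $c_k\sim Ck^{r-1}$ with $(C,r)=(c(\lambda),1)$ or $(1/16,3)$. By \eqref{eq:Euler} and dominated convergence,
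\[
\log\sum_ng(n)\ee^{-nt}=\sum_{j\geq1}\frac1j\sum_kc_k\ee^{-jkt}\sim Bt^{-r}\quad(t\downarrow0),\qquad B:=C\,\Gamma(r)\zeta(r+1).
\]
For a non-negative sequence, Kohlbecker's Tauberian theorem~\cite[Theorem~4.12.1]{BGT} converts this relation into
\[
\log\sum_{i\leq n}g(i)\sim(1+1/r)(rB)^{1/(r+1)}n^{r/(r+1)}.
\]
Since $g$ is non-decreasing, $\log g(n)$ has the same asymptotics. Finally, $B=c(\lambda)\pi^2/6$ or $B=\pi^4/720$, respectively.
\end{proof}

\subsection{The numbers $g(n)$ for $\lambda^*<\lambda\leq3/\sqrt2$}
The lower bound below uses caterpillars, as does Shearer's work on limit points~\cite{She}.
\begin{lemma}\label{lem:exp}
If $\lambda^*<\lambda\leq3/\sqrt2$, then $h(\lambda):=\lim_{n\to\infty}n^{-1}\log g(n)$ exists, and $0<h(\lambda)<\infty$.
\end{lemma}
\begin{proof}
A tree of order at most $n$ and maximum degree at most $\Delta$ has a vertex order in which at most $\Delta\log_2n$ edges leave each initial segment: list a centroid, and then its branches one after another, recursively.
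By Lemma~\ref{lem:bicyclic}, each component of a graph with $\lambda_1\leq\lambda$ is a tree with at most one further edge.
Cutting such a graph after its first $a$ vertices, we get
\[
\log g(a+b)\leq\log g(a)+\log g(b)+O(\log^2(a+b)).
\]
De Bruijn and Erd\H{o}s~\cite{dBE} proved that $u_n/n$ has a limit in $[-\infty,\infty)$ whenever $u_{a+b}\leq u_a+u_b+\varphi(a+b)$ for a positive increasing $\varphi$ with $\sum\varphi(n)/n^2<\infty$. So it remains to show $h(\lambda)>0$.

Write $\lambda=x+1/x$ with $x>1$. Since $\lambda>\lambda^*$, we have $\lambda(x-1/x)>1$. Choose an integer $L$ with $1+2/(x^L-1)\leq\lambda(x-1/x)$.
Let $k=\lfloor n/2\rfloor$, and let $P$ be a non-empty set of multiples of $L$ in $[3,k-2]$.
Attach a pendant vertex to each $p\in P$ in the path $1,\ldots,k$.
Put $f(i)=\sum_{p\in P}x^{-|i-p|}$, and give the pendant vertex at $p$ the value $f(p)/\lambda$.
The quantity $\lambda f(i)-f(i-1)-f(i+1)$ vanishes for $i\notin P$, and equals $x-1/x\geq f(i)/\lambda$ for $i\in P$.
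Hence this tree has $\lambda_1\leq\lambda$. It determines $P$ up to reversal of the path, so $g(n)\geq2^{n/(2L)-O(1)}$.
\end{proof}

\section{Universal covers and lifts}\label{sec:covers}
\begin{definition}
An \emph{immersion} is a graph homomorphism which is injective on the neighbours of each vertex.
Let $\rho(H)$ be the supremum of $\lambda_1(T)$ over the finite forests $T$ with an immersion into $H$.
\end{definition}
The trees with an immersion into $H$ are the finite subtrees of the universal covers of its components. So $\rho(H)$ is the spectral radius of the universal cover.
It does not increase on passing to subgraphs, and the degrees of $H$ are at most $\rho(H)^2$.
Pulling back the Perron vectors of the components shows that $\rho(H)\leq\lambda_1(H)$.

We begin with a standard upper bound, and a lower bound of Jiang~\cite{Jia} which refines one of Hoory~\cite{Hoo}. We include the short proofs.
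\begin{lemma}\label{lem:weights}
Let $H$ have minimum degree at least $2$. Suppose that positive numbers $r(u,v)$, indexed by the ordered pairs of adjacent vertices, satisfy
\begin{equation}\label{eq:weights}
\frac1{r(u,v)}+\sum_{w\sim v,\ w\neq u}r(v,w)\leq\mu\qquad(u\sim v).
\end{equation}
Then $\rho(H)\leq\mu$.
\end{lemma}
\begin{proof}
Pull $r$ back to an immersed tree rooted at a leaf. Let $f$ be $1$ at the root, and $f(w)=f(v)r(v,w)$ for a child $w$ of $v$.
By \eqref{eq:weights}, $Af\leq\mu f$ away from the root. This also holds at the root, since \eqref{eq:weights} and the degree condition force all $r(v,w)\leq\mu$.
\end{proof}

\begin{lemma}[\cite{Jia}]\label{lem:Jiang}
If $K$ has minimum degree at least $2$, then $e(K)\rho(K)\geq\sum_v\deg(v)\sqrt{\deg(v)-1}$.
Consequently, every decreasing affine function $\ell$ satisfies
\begin{equation}\label{eq:Jiang}
\sum_v\deg(v)\,\ell\bigl(2\sqrt{\deg(v)-1}\bigr)\geq2e(K)\,\ell(\rho(K)).
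\end{equation}
\end{lemma}
\begin{proof}
The non-backtracking walks of lengths $1,\ldots,L$ form a forest, in which a walk is joined to its extensions by one step. Taking last vertices is an immersion.
Let $f(W)^2$ be the probability that the non-backtracking random walk from a uniform directed edge begins with $W$.
Each step of this walk is a uniform directed edge. Hence $f^\top f=L$ and
$f^\top Af=2(L-1)\sum_v\frac{\deg(v)}{2e(K)}\sqrt{\deg(v)-1}$. Let $L\to\infty$.
\end{proof}

The next lemma uses the sine weights familiar from Alon--Boppana bounds, as in~\cite{Jia}.
\begin{lemma}\label{lem:ball}
If every ball of radius $R\geq1$ in $H$ induces a graph with $\lambda_1\leq\mu$, then $\rho(H)\cos\frac{\pi}{R+2}\leq\mu$.
\end{lemma}
\begin{proof}
Let $T$ be a rooted tree immersed in $H$, with Perron vector $f$.
Put $s(j)=\sin\frac{\pi j}{R+2}$ for $1\leq j\leq R+1$, and $s(j)=0$ for other integers $j$. For each integer $i$, let $f_i(v)=f(v)s(\operatorname{depth}(v)-i)$.
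Each component of the support of $f_i$ is immersed in a ball of radius $R$, so $f_i^\top A(T)f_i\leq\mu f_i^\top f_i$.
Summing over $i$ gives $\lambda_1(T)\sum_js(j)s(j+1)\leq\mu\sum_js(j)^2$. The ratio of the two sums is $\cos\frac\pi{R+2}$.
\end{proof}

We also adapt to universal covers the deletion of nets from~\cite[Section~4]{JTYZZ}.
\begin{lemma}\label{lem:net}
Let $r\geq2$, and let $K$ be a connected graph with more than $r$ vertices. Then there is a set $X$ of at most $2|K|/(r+1)$ vertices with $\rho(K-X)^{2r}\leq\rho(K)^{2r}-1$.
\end{lemma}
\begin{proof}
Divide the vertices of a rooted spanning tree into $r+1$ classes by their depth modulo $r+1$. Let $X$ consist of the root and a smallest class.
It has the stated size, and every vertex is within distance $r$ of $X$.
Regard a tree $T$ immersed in $K-X$ as a subtree of the universal cover of $K$, and let $T'$ be its $r$-neighbourhood there.
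From each vertex of $T$ there is a closed walk of length $2r$ in $T'$ which visits a vertex over $X$, and so leaves $T$.
Thus the block of $A(T')^{2r}$ indexed by $T$ is entrywise at least $A(T)^{2r}+I$, and $\lambda_1(T)^{2r}+1\leq\lambda_1(T')^{2r}\leq\rho(K)^{2r}$.
\end{proof}

An \emph{$N$-lift} of $H$ is obtained by replacing each vertex by a \emph{fibre} of $N$ vertices, and each edge by a perfect matching between the two fibres.
There are $(N!)^{e(H)}$ labelled $N$-lifts, and each has the same $\rho$ as $H$.
A vector on a lift is \emph{old} if it is constant on each fibre, and \emph{new} if it sums to zero on each fibre.
These two spaces are orthogonal complements, and the adjacency matrix preserves both. Its eigenvalues on the second are the \emph{new eigenvalues}.
\begin{theorem}\label{thm:lifts}
Let $H$ be a graph.
\begin{enumerate}
\item \textup{(Marcus, Spielman and Srivastava~\cite{MSS})} Some $2$-lift of $H$ has all new eigenvalues at most $\rho(H)$.
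\item \textup{(Bordenave and Collins~\cite{BC})} For each $\varepsilon>0$, the proportion of labelled $N$-lifts with all new eigenvalues at most $\rho(H)+\varepsilon$ tends to $1$ as $N\to\infty$.
\end{enumerate}
\end{theorem}
For disconnected $H$, both parts follow by treating each component separately.

\section{Seeds}\label{sec:seeds}
\begin{definition}\label{dfn:seed}
Let $\mu>0$. A non-empty graph $H$ is a \emph{$\mu$-seed} if $\rho(H)\leq\mu$ and $\mu I-A(H)+cJ\succeq0$ for some $c>0$. Define
\[
\beta(\mu):=\sup\{e(H)/|H|-1: H\text{ is a $\mu$-seed}\}.
\]
\end{definition}
The function $\beta$ is finite and non-decreasing, and non-empty induced subgraphs of $\mu$-seeds are $\mu$-seeds.
A graph with $\lambda_1\leq\mu$ is a $\mu$-seed, so Lemma~\ref{lem:bicyclic} gives $\beta(\mu)>0$ for $\mu>3/\sqrt2$.

\subsection{Seeds and admissible graphs}
The following two lemmas lead from seeds to admissible graphs and back.
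\begin{lemma}\label{lem:lift}
Suppose that $\mu I-A(H)+cJ\succeq0$. Let $G$ be an $N$-lift of $H$ with all new eigenvalues at most $\mu-\eta$, where $\eta\geq0$. Then every vector $\bx$, with new component $\bx'$, satisfies
\[
\bx^\top\Bigl(\mu I-A(G)+\frac cNJ\Bigr)\bx\geq\eta\|\bx'\|^2 .
\]
\end{lemma}
\begin{proof}
The matrix preserves the old and the new space, and $J$ vanishes on the latter. On the former, its quadratic form is $N$ times that of $\mu I-A(H)+cJ$.
\end{proof}

\begin{lemma}\label{lem:extract}
For large $n$, each $G\in\cA_n$ has an induced subgraph of order $n-O(\sqrt n)$ which is a $\mu_n$-seed, where $\mu_n=\lambda+O(1/\log^2n)$ does not depend on $G$.
\end{lemma}
\begin{proof}
Let $R=\lfloor\frac12\log_\Delta n\rfloor$ and $\mu_n=\lambda/\cos\frac\pi{R+2}$.
If every ball of radius $R$ has $\lambda_1\leq\lambda$, then $G$ is a $\mu_n$-seed by Lemma~\ref{lem:ball}.
Otherwise take a ball with $\lambda_1>\lambda$, and delete the concentric ball of radius $R+1$. This removes at most $\Delta^2\sqrt n$ vertices, and the rest has $\lambda_1<\lambda$ by Lemma~\ref{lem:touch}.
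\end{proof}

\subsection{Continuity of $\beta$}
Random lifts require a seed with parameter below $\lambda$, whereas Lemma~\ref{lem:extract} provides one with parameter above $\lambda$. The next lemma closes this gap.
\begin{lemma}\label{lem:cont}
The function $\beta$ is continuous on $(3/\sqrt2,\infty)$.
\end{lemma}
\begin{proof}
Fix $\Lambda>3/\sqrt2$ and an integer $r\geq2$. Put $\eta=1/(2r\Lambda^{2r-1})$ and $N=2^r$. Since $\beta$ is monotone, it is enough to prove
\begin{equation}\label{eq:cont}
\beta(\mu-\eta/N)\geq\beta(\mu)-3\Lambda^2/r\qquad(3/\sqrt2<\mu\leq\Lambda).
\end{equation}
Let $H$ be a $\mu$-seed with $e(H)>|H|$. Discarding the components which are trees does not decrease $e(H)/|H|$, so assume that there are none.

First we enlarge the components. Each component $K$ has a connected $2$-lift with all new eigenvalues at most $\mu$.
Indeed, take the lift in Theorem~\ref{thm:lifts}~(i). If it is disconnected, then $\lambda_1(K)$ is a new eigenvalue, so $\lambda_1(K)\leq\mu$. In that case any connected $2$-lift will do, and one exists because $K$ has a cycle.
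Lifting all components $r$ times and using Lemma~\ref{lem:lift}, we obtain a $\mu$-seed $H_1$ with the same ratio of edges to vertices, whose components have more than $r$ vertices.

Next we lower $\rho$. Delete from each component the set in Lemma~\ref{lem:net}.
The remaining $\mu$-seed $H_2$ has $\rho(H_2)^{2r}\leq\mu^{2r}-1$, and so $\rho(H_2)\leq\mu-\eta$ by the mean value theorem.

Finally we improve the semidefinite condition. Applying Theorem~\ref{thm:lifts}~(i) $r$ times gives an $N$-lift $H_3$ of $H_2$ with all new eigenvalues at most $\mu-\eta$.
Delete one vertex from each fibre of $H_3$ over $H_2$, and call the result $H_4$.
If $\bx$ is supported on $H_4$, then the Cauchy--Schwarz inequality on each fibre shows that its old component has squared norm at most $(1-1/N)\|\bx\|^2$.
By Lemma~\ref{lem:lift}, $\mu I-A(H_4)+cJ-(\eta/N)I\succeq0$ for some $c>0$. As $\rho(H_4)\leq\mu-\eta$, the graph $H_4$ is a $(\mu-\eta/N)$-seed.

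All degrees are at most $\Lambda^2$, so deleting a proportion $p$ of the vertices lowers the ratio of edges to vertices by at most $p\Lambda^2$.
The total loss is at most $(2/(r+1)+1/N)\Lambda^2\leq3\Lambda^2/r$, which proves \eqref{eq:cont}.
\end{proof}

\subsection{Values of $\beta$}
Let $\psi(y):=4/(4+y^2)$. This function is decreasing and strictly convex for $y\geq2$, and $\psi(2\sqrt{i-1})=1/i$.
\begin{lemma}\label{lem:values}
Let $\lambda>3/\sqrt2$. Write $\lambda=2(1-p)\sqrt{d-1}+2p\sqrt d$ with an integer $d\geq2$ and $0\leq p<1$. Then
\[
\frac{\lambda^2}8-\frac12-\frac{12}{\lambda^2+12}<\beta(\lambda)\leq\frac{d(d+1)}{2(d+1-p)}-1\leq\frac{\lambda^2}8-\frac12 .
\]
The second inequality is an equality if $p\in\{0,1/2\}$, and the third is an equality exactly when $p=0$. Moreover, $3/5\leq\beta(3)<0.609$.
\end{lemma}
\begin{proof}
Let $\ell$ be the affine function which agrees with $\psi$ at $2\sqrt{d-1}$ and $2\sqrt d$.
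Then $\ell(\lambda)=(d+1-p)/(d(d+1))\geq\psi(\lambda)$, with equality exactly when $p=0$. This is the third inequality.
By convexity, $\ell(2\sqrt{i-1})\leq1/i$ for every integer $i\geq2$.
So \eqref{eq:Jiang} gives $e(K)\leq|K|/(2\ell(\lambda))$ for the core $K$ of a $\lambda$-seed $H$.
Since $e(H)-e(K)\leq|H|-|K|$ and $2\ell(\lambda)\leq1$, the same bound holds for $H$. This is the second inequality.
For $\lambda=3$ we have $d=3$ and $p<0.27$, whence $\beta(3)<0.609$.

For the lower bounds we use complete multipartite graphs. Such a graph has $J-A\succeq0$, so it is a $\lambda$-seed as soon as \eqref{eq:weights} holds with $\mu=\lambda$.

For $K_{d+1}$ and $K_{d,d+1}$, take $r(u,v)=(\deg(u)-1)^{-1/2}$.
The left side of \eqref{eq:weights} is $2\sqrt{d-1}$ and $\sqrt{d-1}+\sqrt d$, respectively. This gives equality for $p=0$ and $p=1/2$.

For the wheel $K_{1,2,2}$, let $r$ be $3/5$ from the hub to the rim, $2/3$ along the rim, and $5/6$ from the rim to the hub.
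Since $\frac53+2\cdot\frac23=\frac32+\frac23+\frac56=\frac65+3\cdot\frac35=3$, we get $\beta(3)\geq8/5-1$.

In general, write $\kappa:=\lambda^2/4=d-1+\phi$ with $0\leq\phi<1$. Let $j$ be the largest integer with $j\equiv d\pmod2$ and $j\leq\phi(\kappa-1)$.
We claim that some $\lambda$-seed has average degree at least $d+j/(\kappa+3)$.
If $j\leq0$, take $K_{d+1}$.
Otherwise $0<j<d$, and we remove a matching from $K_{d+2}$ so that $j$ vertices have degree $d+1$ and the rest have degree $d$. The average degree is $d+j/(d+2)$, which is large enough.
Put $y=\kappa^{-1/2}$ and $x=y+y/(\kappa-1)$, so that $1/x=1/y-y$.
Let $r(u,v)=x$ if $\deg(v)=d+1$, and $r(u,v)=y$ otherwise. In both cases the left side of \eqref{eq:weights} is at most
\[
1/y+(d-1)y+j(x-y)\leq1/y+\kappa y=\lambda .
\]
This proves the claim. Since $j>\phi(\kappa-1)-2$, we conclude that $2\beta(\lambda)+2>\kappa+1-6/(\kappa+3)$, which is the first inequality.
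\end{proof}

\section{Graphs with given degrees}\label{sec:count}
Bollob\'as~\cite{Bol} counted unlabelled regular graphs. We need an upper bound which allows irregular degrees, and we derive it in the same configuration model.
We use the estimate $M(M-1)\cdots(M-s+1)\geq(M/\ee)^s$ for $0\leq s\leq M$.
\begin{lemma}\label{lem:degrees}
Let $\sum_{i=2}^\Delta in_i=2m$. The number of graphs with $n_i$ vertices of degree $i$ for $2\leq i\leq\Delta$, and no other vertices, is at most
\[
\frac{\sqrt{(2m)!}}{\prod_in_i!\,(i!)^{n_i}}\exp\bigl(O(n_2+\sqrt m)\bigr).
\]
\end{lemma}
\begin{proof}
Assume $m\geq1$. Divide $2m$ points into blocks, $n_i$ of them of size $i$, and let $W=\prod_iS_i\wr S_{n_i}$ be the stabilizer of this partition in $S_{2m}$.
Each graph in question arises from a perfect matching of the points by contracting the blocks.
So their number is at most the number $|W|^{-1}\sum_{w\in W}\fix(w)$ of orbits of $W$, where $\fix(w)$ counts the perfect matchings preserved by $w$.

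The orbits of $S_{2m}$ on ordered pairs of perfect matchings correspond to the partitions of $m$, of which there are $\ee^{O(\sqrt m)}$.
Hence $\sum_{w\in S_{2m}}\fix(w)^2=(2m)!\,\ee^{O(\sqrt m)}$.
Suppose that $w$ has $a_k$ cycles of length $k$ and moves $s$ points. Put $|w|:=\sum_k(k-1)a_k\geq s/2$.
Since $k^{a_k}a_k!\leq(2m)^{a_k}$, the conjugacy class of $w$ has size
\[
\frac{2m(2m-1)\cdots(2m-s+1)}{\prod_{k\geq2}k^{a_k}a_k!}\geq(2m)^{|w|}\ee^{-s}\geq x^{-2|w|},\qquad x:=\frac{\ee}{\sqrt{2m}}.
\]
As $\fix$ is constant on this class, $\fix(w)\leq\sqrt{(2m)!}\,\ee^{O(\sqrt m)}x^{|w|}$. It remains to bound
\[
\sum_{w\in W}x^{|w|}=\prod_{i=2}^\Delta\ \prod_{j=0}^{n_i-1}\Bigl(\sum_{\pi\in S_i}x^{|\pi|}+j\,i!\,x^i\Bigr).
\]
To see this identity, build an element of $S_i\wr S_{j+1}$ from one of $S_i\wr S_j$.
Either the new block is mapped to itself, or its points are inserted into the existing cycles directly after the points of one old block.
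The latter can be done in $j\,i!$ ways and increases $|w|$ by $i$.
There are at most $m$ factors, and $j<m$ in each. A factor is $O(1)$ if $i=2$, and $1+O(m^{-1/2})$ if $i\geq3$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:trees}
If $|K|+k\leq n$, then at most $\binom{n+k}k$ graphs of order $|K|+k$ have core $K$.
\end{lemma}
\begin{proof}
Such a graph consists of $K$, trees hanging from vertices of $K$, and tree components. Hang the tree components from an extra vertex.
List this vertex and the vertices of $K$ in a fixed order, followed by the others in breadth-first order.
The numbers of children determine the graph, and they form a sequence of $|K|+k+1$ non-negative integers with sum $k$.
\end{proof}

\begin{lemma}\label{lem:crude}
Let $b\geq0$. At most $n^b\ee^{O(n)}$ graphs of order at most $n$ and maximum degree at most $\Delta$ have a core $K$ with $e(K)-|K|\leq b$.
\end{lemma}
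\begin{proof}
There are $n^{O(1)}$ choices for the order of the graph and the numbers $n_i$ of its core.
If the core has $v\geq1$ vertices and $m$ edges, then $m\geq v$, $\sqrt{(2m)!}\leq(\Delta v)^m$ and $\prod_in_i!\geq v!/\Delta^v$.
So Lemma~\ref{lem:degrees} allows at most $v^{m-v}\ee^{O(n)}\leq n^b\ee^{O(n)}$ cores. By Lemma~\ref{lem:trees}, each has at most $4^n$ extensions of the given order.
\end{proof}

\section{Proof of the first main result}\label{sec:m1}
\begin{theorem}\label{thm:first}
Let $0<\alpha<1$ and $\lambda=(1-\alpha)/(2\alpha)$. The following hold as $n\to\infty$.
\begin{enumerate}
\item If $\lambda<2$, then $s_\alpha(n)$ eventually equals $g(n)$, which is a quasi-polynomial of degree $\sum_kc_k-1$.
\item If $2\leq\lambda<\lambda^*$, then $\log s_\alpha(n)\sim\pi\sqrt{2c(\lambda)n/3}$.
\item If $\lambda=\lambda^*$, then $\log s_\alpha(n)\sim\frac{2\pi}315^{-1/4}n^{3/4}$.
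\item If $\lambda^*<\lambda\leq3/\sqrt2$, then $\log s_\alpha(n)\sim h(\lambda)n$, and $h(\lambda)>0$.
\item If $\lambda>3/\sqrt2$, then $\log s_\alpha(n)\sim\beta(\lambda)n\log n$, and $\beta(\lambda)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce}, we may replace $s_\alpha(n)$ by $|\cA_n|$.
Parts (i)--(iv) follow from Lemma~\ref{lem:compare}, combined with \eqref{eq:Euler} and Lemmas~\ref{lem:inter} and~\ref{lem:exp}. Let $\lambda>3/\sqrt2$.

For the upper bound, assign to $G\in\cA_n$ the subgraph $H$ in Lemma~\ref{lem:extract}. Each $H$ comes from at most $n^{O(\sqrt n)}$ graphs $G$.
The core $K$ of $H$ is empty or a $\mu_n$-seed, so $e(K)-|K|\leq\beta(\mu_n)n$.
Lemmas~\ref{lem:crude} and~\ref{lem:cont} give $\log|\cA_n|\leq(\beta(\lambda)+o(1))n\log n$.

For the lower bound, let $0<\varepsilon<\beta(\lambda)$.
By Lemma~\ref{lem:cont}, there are $\mu<\lambda$ and a $\mu$-seed $H$ with $e(H)/|H|-1\geq\beta(\lambda)-\varepsilon$.
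Call a lift of $H$ \emph{good} if its new eigenvalues are at most $\lambda$.
For large $N$, at least half of the labelled $N$-lifts are good by Theorem~\ref{thm:lifts}~(ii), and the good ones lie in $\cA_{N|H|}$ by Lemma~\ref{lem:lift}.
Up to isomorphism, their number is at least
\begin{equation}\label{eq:good}
\frac{(N!)^{e(H)}}{2\,(N|H|)!}\geq\exp\bigl((\beta(\lambda)-\varepsilon-o(1))\,N|H|\log(N|H|)\bigr).
\end{equation}
Take $N=\lceil n/|H|\rceil$, and apply \eqref{eq:step} fewer than $|H|$ times. Then $\log|\cA_n|\geq(\beta(\lambda)-\varepsilon-o(1))n\log n$, and $\varepsilon$ was arbitrary.
\end{proof}
For $\alpha=1/3$, the connected graphs with $\lambda_1\leq1$ are $K_1$ and $K_2$, so (i) returns $\lfloor n/2\rfloor+1$ for large $n$.

\section{Proof of the second main result}\label{sec:m2}
The lower bound in this section rests on the following results. The second is used nowhere else.
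\begin{theorem}\label{thm:regular}
Fix $d\geq3$, and let $n\to\infty$ with $dn$ even.
\begin{enumerate}
\item \textup{(Bender and Canfield~\cite{BeC})} The number of labelled $d$-regular graphs of order $n$ is asymptotic to $\ee^{(1-d^2)/4}(dn)!/\bigl((dn/2)!\,2^{dn/2}(d!)^n\bigr)$.
\item \textup{(Huang, McKenzie and Yau~\cite{HMY})} The proportion of them with $\lambda_2\leq2\sqrt{d-1}$ is bounded away from $0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:second}
If $\lambda=2\sqrt{d-1}$ for an integer $d\geq3$, then
\[
\log s_\alpha(n)=\Bigl(\frac d2-1\Bigr)n\log n+\Bigl(\frac d2\log d-\frac d2+1-\log d!\Bigr)n+O\Bigl(\frac n{\log n}\Bigr).
\]
\end{theorem}
\begin{proof}
Put $R_n:=\sqrt{(dn)!}/(n!\,(d!)^n)$. By Stirling's formula, we have to show $\log|\cA_n|=\log R_n+O(n/\log n)$.

A $d$-regular graph of order $n\geq2d$ with $\lambda_2\leq\lambda$ is admissible, since $\bj$ is an eigenvector for $d$.
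So Theorem~\ref{thm:regular} gives $|\cA_n|\geq n^{-O(1)}R_n$ for large even $n$, and \eqref{eq:step} extends this to odd $n$.

For the upper bound, let $G\in\cA_n$, let $H$ be its subgraph from Lemma~\ref{lem:extract}, and let $K$ be the core of $H$.
Suppose that $K$ has $m$ edges and $n_i$ vertices of degree $i$. Put
\[
k_0:=n-|K|,\qquad k_1:=|K|-n_d,\qquad k:=k_0+k_1=n-n_d .
\]
Let $\ell$ be the tangent to $\psi$ at $\lambda$. Then $\ell(\lambda)=1/d$, and strict convexity gives $\delta>0$ with $\ell(2\sqrt{i-1})\leq1/i-\delta$ for $2\leq i\leq\Delta$, $i\neq d$.
By \eqref{eq:Jiang},
\[
|K|-\delta k_1\geq2m\,\ell(\mu_n)=2m/d-O(n/\log^2n).
\]
Therefore, for a constant $\delta'>0$,
\begin{equation}\label{eq:stab}
m+k_0-\frac{dn}2=\Bigl(m-\frac{d|K|}2\Bigr)-\Bigl(\frac d2-1\Bigr)k_0\leq-\delta'k+O\Bigl(\frac n{\log^2n}\Bigr).
\end{equation}

Now fix $|H|$ and the $n_i$, for which there are $n^{O(1)}$ choices.
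If $2m\leq dn$, then $(dn)!/(2m)!\geq n^{dn-2m}$ because $d>\ee$. Otherwise $(2m)!/(dn)!\leq(\Delta n)^{2m-dn}$ and $2m-dn\leq\Delta k$. In both cases,
\[
\sqrt{(2m)!}\leq\sqrt{(dn)!}\;n^{m-dn/2}\ee^{O(k)}.
\]
Furthermore, $\prod_i(i!)^{n_i}\geq(d!)^{n-k}$, and
\[
\frac{n!}{\prod_in_i!}\leq\frac{n!\,\Delta^{k_1}}{n_d!\,k_1!}\leq\binom nkn^{k_0}\Delta^k .
\]
We count the graphs $K$ by Lemma~\ref{lem:degrees}, and their extensions $H$ by Lemma~\ref{lem:trees}. Each $H$ comes from at most $n^{O(\sqrt n)}$ graphs $G$.
So, by \eqref{eq:stab}, the number of $G$ is at most
\[
R_n\,n^{m+k_0-dn/2}\binom nk\binom{n+k}k\ee^{O(k+\sqrt n\log n)}
\leq R_n\exp\Bigl(-\delta'k\log n+O\Bigl(k\log\frac{\ee n}k\Bigr)+O\Bigl(\frac n{\log n}\Bigr)\Bigr),
\]
where $k\log(\ee n/k)$ is read as $0$ for $k=0$.
If $k\leq n/\log^2n$, the middle term is $O(n/\log n)$. Otherwise it is $O(k\log\log n)$, and the first term absorbs it.
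Hence $|\cA_n|\leq R_n\ee^{O(n/\log n)}$.
\end{proof}

\section{Proof of the third main result}\label{sec:m3}
For a graph $F$ with $\lambda_1(F)<\lambda$, put $w(F):=\bj^\top(\lambda I-A(F))^{-1}\bj$.
This quantity is additive over disjoint unions, and it equals $|F|/(\lambda-k)$ if $F$ is $k$-regular.
We make the Gram matrix of a lift singular by adding a graph with a prescribed value of $w$.
\begin{lemma}\label{lem:singular}
Let $\lambda$ be an integer, and $H$ a $\lambda$-seed with $\lambda_1(H)>\lambda$. There is a rational number $\sigma>0$ with the following property.
If $G$ is an admissible $N$-lift of $H$, and $F$ satisfies $\lambda_1(F)<\lambda$ and $w(F)=N\sigma-2$, then $\lambda I-A(G\sqcup F)+J/2$ is positive semidefinite and singular.
\end{lemma}
\begin{proof}
Let $M=\lambda I-A(H)$, with $M+cJ\succeq0$, and let $\bp$ be a Perron vector of $H$. The form $M$ is non-negative on $\bj^\perp$ and negative at $\bp$.
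Hence $\ker M\subset\bj^\perp$, for otherwise we could move $\bp$ into $\bj^\perp$ by adding a vector of the kernel.
So $M\by=\bj$ has a rational solution. Put $\sigma:=-\bj^\top\by$.
If $\sigma=0$, then the form $M+cJ$ vanishes at $\by$, although $(M+cJ)\by=\bj\neq0$.
If $\sigma<0$, then $M$ takes the negative value $\bp^\top M\bp+(\bj^\top\bp)^2/\sigma$ at $\bp+(\bj^\top\bp/\sigma)\by\in\bj^\perp$.
Both are impossible, so $\sigma>0$.

Let $M'=\lambda I-A(G\sqcup F)$, which has at most one negative eigenvalue.
Let $\by'$ be the pull-back of $\by$ on $G$, and $(\lambda I-A(F))^{-1}\bj$ on $F$.
Then $M'\by'=\bj$ and $\bj^\top\by'=-N\sigma+w(F)=-2$, so $(M'+J/2)\by'=0$.
The form $M'$ is negative at $\by'$, and the orthogonal complement of $\by'$ for this form is $\bj^\perp$. Thus $M'$ is non-negative on $\bj^\perp$.
Since $\bj^\perp$ and $\by'$ span the whole space, $M'+J/2\succeq0$.
\end{proof}

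\begin{lemma}\label{lem:adjust}
Let $\lambda\geq3$ and $v\geq1$ be integers, $\sigma>0$ a rational number, and $\varepsilon>0$.
For every large $n$, there are an integer $N\geq n/(v+\varepsilon)$ and a graph $F$ with $\lambda_1(F)<\lambda$, $|F|=n-Nv$ and $w(F)=N\sigma-2$.
\end{lemma}
\begin{proof}
A connected $\lambda$-regular graph of order $k$ with one edge removed has $\lambda_1<\lambda$ and $\bj^\top(\lambda I-A)\bj=2$. By the Cauchy--Schwarz inequality, it has $w\geq k^2/2$.
Taking $k$ large and several copies, we obtain a graph $F_0$ such that $w_0:=w(F_0)$ is an integer and $\sigma|F_0|<\varepsilon w_0$.

Choose $a\in\{1,2\}$ with $\lambda-a$ even. Suppose that integers $n'$ and $w'$ satisfy
\begin{equation}\label{eq:cone}
aw'+\lambda\leq n'\leq2aw'-\lambda .
\end{equation}
Then there are a $(\lambda-a)$-regular graph of order $2aw'-n'$ and a $(\lambda-2a)$-regular graph of order $2(n'-aw')$.
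Their disjoint union $F_1$ has $|F_1|=n'$ and $w(F_1)=w'$.

We seek $F$ as the union of $F_1$ and $b$ copies of $F_0$, so that $n'=n-Nv-b|F_0|$ and $w'=N\sigma-2-bw_0$.
For a constant $L$, the real solution of $(n',w')=(3aL,2L)$ is
\[
N=\frac n{v+\sigma|F_0|/w_0}+O(1),\qquad b=\frac{N\sigma}{w_0}+O(1).
\]
Round $N$ to a multiple of the denominator of $\sigma$, and $b$ to an integer. Then $n'$ and $w'$ are integers, and they change by amounts bounded independently of $n$ and $L$.
So \eqref{eq:cone} holds if $L$ is fixed large enough. For large $n$, we have $b\geq0$ and $N\geq n/(v+\varepsilon)$.
\end{proof}

\begin{theorem}\label{thm:third}
Let $1/\alpha=2\lambda+1$ with an integer $\lambda\geq2$. The following hold as $n\to\infty$.
\begin{enumerate}
\item $\log t_\alpha(n)\sim\log s_\alpha(n)$.
\item If $\lambda\geq3$ and $0<\gamma<1/(\lambda+1)$ is fixed, then
\[
\log\omega_\alpha(n,n-\lfloor\gamma n\rfloor)\sim\Bigl(\frac\lambda2-1\Bigr)\bigl(1-(\lambda+1)\gamma\bigr)\,n\log n .
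\]
\end{enumerate}
\end{theorem}
\begin{proof}
If $\lambda_1(G)\leq\lambda$ and $G$ has $k+1$ components equal to $K_{\lambda+1}$, then $\lambda I-A(G)+J/2$ has nullity at least $k$.
For $\lambda=2$ this gives $t_\alpha(n)\geq g(n-6)$ for large $n$, and (i) follows from Lemma~\ref{lem:inter} and Theorem~\ref{thm:first}. From now on, let $\lambda\geq3$.

To prove (i), take $\varepsilon$, $H$ and the good $N$-lifts $G$ as in the proof of Theorem~\ref{thm:first}.
If $\lambda_1(H)\leq\lambda$, let $F$ consist of two copies of $K_{\lambda+1}$ and fewer than $|H|$ isolated vertices, with $N|H|+|F|=n$.
Otherwise choose $N$ and $F$ by Lemmas~\ref{lem:singular} and~\ref{lem:adjust}, with $v=|H|$.
In both cases $G\sqcup F$ lies in $\cA_n$ and has a singular Gram matrix, and $N|H|\geq n/(1+\varepsilon)$ for large $n$.
Non-isomorphic $G$ give non-isomorphic $G\sqcup F$. So \eqref{eq:good} yields
\[
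\log t_\alpha(n)\geq\Bigl(\frac{\beta(\lambda)-\varepsilon}{1+\varepsilon}-o(1)\Bigr)n\log n ,
\]
and (i) follows as $\varepsilon\to0$.

To prove (ii), put $k=\lfloor\gamma n\rfloor$.
For the lower bound, take $k+1$ copies of $K_{\lambda+1}$, at most one isolated vertex, and any $\lambda$-regular graph on the remaining vertices, and apply Theorem~\ref{thm:regular}~(i).

For the upper bound, let $G\in\cA_n$ have a Gram matrix of nullity at least $k$. Then $\lambda$ is an eigenvalue of $G$ of multiplicity at least $k-1$.
If a component $C$ had $\lambda_1(C)>\lambda$, then by Lemma~\ref{lem:touch} this whole multiplicity would belong to $\lambda_2(C)$. For large $n$, this contradicts Theorem~\ref{thm:JTYZZ}~(ii).
Hence $\lambda_1(G)\leq\lambda$, and at least $k-1$ components have largest eigenvalue $\lambda$. Each of these has at least $\lambda+1$ vertices.

Fix $r$. The number of possible unions of the components of order at most $r$ is bounded by a polynomial in $n$, and such a union has at least $(\lambda+1)(k-1-n/r)$ vertices.
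The core $K$ of the rest is empty or has average degree at most $\lambda$. So
\[
e(K)-|K|\leq(\lambda/2-1)\bigl(n-(\lambda+1)(k-1-n/r)\bigr).
\]
Apply Lemma~\ref{lem:crude}, let $n\to\infty$, and then let $r\to\infty$.
\end{proof}

\end{document}
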